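\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Prob{{\mathbb P}}
\def\Exp{{\mathbb E}}
\def\Event{{\mathcal E}}
\def\Id{{\rm Id}}
\def\Re{{\rm Re}\,}
\def\indicator{{\bf 1}}
\newcommand{\e}{\varepsilon}

\title{A short proof of the sparse circular law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_n$ be an $n\times n$ matrix whose entries are independent copies of $\delta\xi$, where
$\Exp|\xi|^2=1$ and $\delta$ is an independent Bernoulli variable with mean $p_n\to0$.
Rudelson and Tikhomirov proved that $\frac{1}{\sqrt{p_nn}}A_n$ obeys the circular law as soon as
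$p_nn\to\infty$, and Sah, Sahasrabudhe and Sawhney found a simpler argument.
We give a self-contained proof which is shorter still.
It uses no limit theorem for singular values, and all the structural information
it needs about $A_n$ comes from one union bound.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be an $n\times n$ matrix with eigenvalues $\lambda_1,\dots,\lambda_n$, listed with multiplicities.
Its {\it spectral measure} is
$$\mu_n(M):=\frac1n\sum_{j=1}^n\delta_{\lambda_j}.$$
A sequence of random matrices obeys the {\it circular law} if its spectral measures
approach the uniform distribution on the unit disc.
For i.i.d.\ centered entries of variance $1/n$, this was proved in full generality by Tao and Vu \cite{TV10},
following Girko \cite{Girko}, Bai \cite{Bai} and many others; the history is told in \cite{BC}.

In the sparse model, each entry is kept with probability $p_n$ and is otherwise replaced by zero.
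Under various assumptions on the entries, the circular law was obtained
in \cite{TV08,GT,Wood} when $p_nn$ grows like a power of $n$, and in \cite{BR} when it grows like a power of $\log n$.
Rudelson and Tikhomirov \cite{RT} reached the optimal condition $p_nn\to\infty$
through a detailed study of the smallest and the intermediate singular values.
Sah, Sahasrabudhe and Sawhney \cite{SSS}, using a method from their work \cite{SSS2} on bounded $p_nn$,
gave a much shorter proof which also allows complex entries.
That is the simplest complete proof known to us, and it is the starting point of this paper.

Two further works should be mentioned.
Han and Song \cite{HS} prove circular laws for very general variance profiles by comparing the shifted determinant
with its second moment. Their entries must satisfy a Dini-type condition which excludes atoms,
so Bernoulli matrices are not covered.
A preprint of Bai and Hu \cite{BH} states the circular law under Lindeberg's condition,
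which would include the centered sparse model.
In the version we have read, Step~III replaces the small singular values of the shifted matrix by
the distances from the shift to the nearby eigenvalues. We were unable to justify this for non-normal matrices,
and we do not use that work.

Throughout the paper we consider the following model.
\begin{equation}\tag{{\bf A1}}\label{A1}
\mbox{The numbers $p_n\in(0,1]$ satisfy $p_n\to0$ and $p_nn\to\infty$.}
\end{equation}
\begin{equation}\tag{{\bf A2}}\label{A2}
\begin{split}
&\mbox{$A_n$ is $n\times n$ with entries $a_{ij}=\delta_{ij}\xi_{ij}$, where all $\delta_{ij},\xi_{ij}$ are independent,}\\
&\mbox{the $\delta_{ij}$ are Bernoulli ($0/1$) with mean $p_n$, and the $\xi_{ij}$ are copies}\\
&\mbox{of a fixed complex random variable $\xi$ with $\Exp|\xi|^2=1$.}
\end{split}
\end{equation}
Nearly all of the work goes into the next statement.

\begin{theor}[The shifted determinant]\label{th: det}
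Assume \eqref{A1}--\eqref{A2}. For every $z\in\C\setminus\{0\}$,
$$\frac1n\log\Big|\det\Big(\frac{1}{\sqrt{p_nn}}A_n-z\,\Id\Big)\Big|\longrightarrow
U(z):=\begin{cases}(|z|^2-1)/2,&|z|\le1,\\ \log|z|,&|z|>1,\end{cases}$$
in probability.
\end{theor}

A standard argument, which we include, turns it into the sparse circular law.

\begin{theor}\label{th: main}
Assume \eqref{A1}--\eqref{A2}. Then $\mu_n\big(\frac{1}{\sqrt{p_nn}}A_n\big)$
converges weakly in probability to the uniform probability measure on the unit disc.
\end{theor}

\begin{rem}
Theorem~\ref{th: main} contains the main result of \cite{RT} (Theorem~1.2 of arXiv:1807.08085),
where $\xi$ is real and $p_nn\le n^{1/8}$.
The normalization there is called ``unit variance''. For centered $\xi$ this is our condition.
For non-centered $\xi$ it has to be read as $\Exp\xi^2=1$, as is done in \cite{SSS}:
if $\xi$ has variance one and mean $\theta$, then Theorem~\ref{th: main},
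applied to $\xi/\sqrt{1+|\theta|^2}$, shows that the limiting disc has radius $\sqrt{1+|\theta|^2}$.
\end{rem}

The condition $p_nn\to\infty$ cannot be dropped. If $p_nn$ stays bounded,
a positive proportion of the rows vanish, which produces an atom at the origin.

\section{Overview of the proof}\label{s: overview}

Put $B:=\frac{1}{\sqrt{p_nn}}A_n-z\,\Id$.
The second moment of $\det B$ can be computed exactly and equals $e^{2nU(z)+o(n)}$.
This gives the upper bound in Theorem~\ref{th: det}. The lower bound is proved in two stages.

The first stage concerns the upper left corner of $B$ of size $(1-\e)n$.
We show that the product of its singular values, with fewer than $\e n/2$ of the smallest ones left out, is as large as it should be.
In \cite{RT,SSS} the bulk of the singular values is handled through their limiting distribution.
We never consider that distribution.
Instead, a martingale argument of a few lines shows that a regularized determinant
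is within a factor $e^{o(n)}$ of its expectation, and this expectation is at least the second moment of the determinant itself.
Comparison with the second moment is also the strategy of \cite{HS}, where it is carried out by a fourth moment bound
and concentration. Regularized determinants were used for a related purpose in \cite{FRZ}.

In the second stage we restore the missing rows and columns one at a time.
Each of them is likely to let us include one more singular value in the product at a small cost, and at the end none is left out.
This scheme is due to Sah, Sahasrabudhe and Sawhney \cite{SSS,SSS2}; a forerunner for the rank appears in \cite{CTV}.
It works because almost null vectors have many non-negligible coordinates.
The role of the shift $z$ in this fact goes back to \cite{RT}.
From \cite{SSS} we also take the idea of deriving it from rows which meet a given set of columns exactly once,
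while enlarging that set slowly.

The second stage is shorter here than in \cite{SSS} for two reasons.
First, that paper uses four quasi-randomness conditions, controlling expansion, degrees, large entries and row sums,
with a failure probability which varies along the process.
We ask only for {\it one} suitable row for each pair of nested sets of columns.
This is a single event, it serves all steps at once, and its probability is estimated in Section~\ref{s: isolating}.
Second, we treat an almost null subspace as one vector with coordinates in a Hilbert space (Section~\ref{s: spread}).
As a result, no special basis of the subspace has to be constructed,
and one small ball estimate covers subspaces of all dimensions.

The second stage is completed in Section~\ref{s: small}. Section~\ref{s: circular} contains the first stage and the proofs of both theorems.

\section{Preliminaries}

The singular values of a matrix $M$ are $s_1(M)\ge s_2(M)\ge\dots$, the sequence being continued by zeros, and
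$$\Pi_r(M):=s_1(M)\cdots s_r(M).$$
Appending a row or a column does not decrease any $s_j(M)$.
We write $\|\cdot\|_2$ for the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_{HS}$ for the operator and Hilbert--Schmidt norms.

\subsection{Conventions on the parameters}

We assume \eqref{A1}--\eqref{A2}, fix $z\ne0$, and put
$$p:=p_n,\qquad d:=pn,\qquad \widetilde A=(\widetilde a_{ij}):=A_n-z\sqrt d\,\Id,\qquad B:=\widetilde A/\sqrt d.$$
The upper left $m\times m$ corner of $B$ is denoted by $B_m$.
Let $\theta:=\Exp\xi$, so that $|\theta|\le1$. Every entry of $B$ has variance
$$\sigma^2:=(1-p|\theta|^2)/n.$$
Fix $\beta\in(0,1]$ with $\Prob\{|\xi|\ge\beta\}\ge\beta$.
Constants denoted by $C$ or $C_0$ depend only on the distribution of $\xi$.
The parameters $K,\e,\eta$ below do not depend on $n$.
We always assume that $n$, and hence $d$ and $1/p$, is large in terms of $\xi$, $z$ and these parameters.

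\subsection{Three standard estimates}

The first lemma is a vector form of the Kolmogorov--Rogozin inequality. We prove it by Esseen's Fourier method \cite{Esseen}.

\begin{lemma}[Small ball estimate]\label{l: small ball}
Let $y,v_1,\dots,v_m\in\C^h$, and suppose that $N\geq1$ of the vectors $v_j$ have norm at least $\rho>0$.
Let $a_1,\dots,a_m$ be independent copies of $a_{11}$. Then for any $r>0$,
$$\Prob\Big\{\Big\|y+\sum_{j=1}^m a_jv_j\Big\|_2\le r\Big\}\le \frac{C(1+r/\rho)}{\sqrt{pN}}.$$
\end{lemma}
\begin{proof}
By scaling, take $r=1$. Let $Y:=y+\sum_j a_jv_j$, and let $J$ index the $N$ long vectors.
Identify $\C^h$ with $\R^{2h}$, with scalar product $x\cdot x'$, and let $g$ be an independent standard Gaussian vector in this space.
With $\varphi_j(g):=\Exp_\xi\, e^{ig\cdot(\xi v_j)}$, we have
$$e^{-1/2}\,\Prob\{\|Y\|_2\le1\}\le \Exp\, e^{-\|Y\|_2^2/2}=\Exp\, e^{ig\cdot Y}
\le\Exp_g\prod_{j\in J}|1-p+p\varphi_j(g)|.$$
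For $|\varphi|\le1$ and $p\le1/2$,
$$|1-p+p\varphi|^2\le1-2p(1-p)(1-\Re\varphi)\le e^{-p(1-\Re\varphi)}.$$
Let $\xi'$ be distributed as $\xi$ conditioned on $|\xi|\ge\beta$, let $j$ be uniform on $J$, and put $\Lambda:=\beta pN/2$.
By Jensen's inequality, the product above is at most
$$\exp\Big(-\Lambda\,\Exp_{j,\xi'}\big[1-\cos(g\cdot(\xi'v_j))\big]\Big)
\le\Exp_{j,\xi'}\exp\Big(-\Lambda\big[1-\cos(g\cdot(\xi'v_j))\big]\Big).$$
Given $j$ and $\xi'$, the variable $g\cdot(\xi'v_j)$ is Gaussian with standard deviation at least $\beta\rho$.
Its density $f$ is unimodal, so its reduction modulo $2\pi$ has density at most
$\frac1{2\pi}+2\max f\le1+\frac1{\beta\rho}$.
Finally, $\int_{-\pi}^{\pi}e^{-\Lambda(1-\cos x)}dx\le C/\sqrt\Lambda$, since $1-\cos x\ge2x^2/\pi^2$ on $[-\pi,\pi]$.
\end{proof}

\begin{lemma}[Quadratic forms]\label{l: quadratic}
There is a sequence $\omega_n\to0$ such that for any $m\le n$, any row $b$ of $B_m$,
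and any non-random positive semidefinite $m\times m$ matrix $Q$,
$$\Exp\big|bQb^*-\Exp\, bQb^*\big|\le\omega_n\|Q\|.$$
\end{lemma}
\begin{proof}
Take $\|Q\|=1$. Write $b=x+y$ with $y:=\Exp b$, so that $\|y\|_2\le|z|+1$. Then
$$bQb^*-\Exp\, bQb^*=2\Re(xQy^*)+\sum_{j\ne k}Q_{jk}x_j\overline{x_k}+\sum_jQ_{jj}(|x_j|^2-\sigma^2).$$
The first two terms have second moments at most $4(|z|+1)^2/n$ and $2\sigma^4\|Q\|_{HS}^2\le2/n$.
In the third, fix $\kappa>0$ and split $|x_j|^2$ according to whether $|x_j|\le\kappa$.
The truncated sum has variance at most $n\kappa^2\sigma^2\le\kappa^2$. Hence the third term has $L^1$ norm at most
$$\kappa+2n\,\Exp|x_1|^2\indicator_{\{|x_1|>\kappa\}}
\le\kappa+2\,\Exp(|\xi|+1)^2\indicator_{\{|\xi|+1>\kappa\sqrt d\}}=\kappa+o(1).$$
As $\kappa$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}[Appending a row]\label{l: append}
Let $M$ be a matrix with $m$ columns, let $1\le r<m$, and assume $\Pi_r(M)>0$.
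There is an $m\times(m-r)$ matrix $V$ with orthonormal columns such that $\|MV\|\le s_{r+1}(M)$ and,
for every row vector $b$,
$$\Pi_{r+1}\begin{pmatrix}M\\ b\end{pmatrix}\ge\Pi_r(M)\,\|bV\|_2.$$
\end{lemma}
\begin{proof}
Let $y_1,\dots,y_m$ be the right singular vectors of $M$, and let $x_1,\dots,x_r$ be the first $r$ left ones,
so that $x_j^*M=s_j(M)y_j^*$. Take $V:=(y_{r+1},\dots,y_m)$.
The matrix with rows $x_1^*M,\dots,x_r^*M,b$ arises from $\left(\begin{smallmatrix}M\\ b\end{smallmatrix}\right)$
by left multiplication by a contraction, which cannot increase singular values.
By the base times height formula, the product of its singular values is $\Pi_r(M)\|bV\|_2$.
\end{proof}

\section{Isolating rows of the shifted matrix}\label{s: isolating}

Fix $K\ge1$. For an integer $1\le t<K/p$, put
$$t^+:=t+\Big\lfloor\frac{t}{\log(n/t)}\Big\rfloor.$$
Note that $n/t>d/K$ is large, and in particular $t^+\le2t$.
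A {\it $t$--pair} consists of sets $S\subset T\subset[n]$ with $|S|=t$ and $|T|=t^+$.
We say that row $i$ {\it isolates} this pair if
\begin{itemize}
\item[(a)] exactly one index $j\in T$ has $\widetilde a_{ij}\ne0$, and for this index $j\in S$ and $|\widetilde a_{ij}|\ge\beta$;
\item[(b)] $\sum_{j\notin T}|\widetilde a_{ij}|\le(n/t)^2$.
\end{itemize}

\begin{prop}\label{p: isolating}
Let $\Event_K$ be the event that for every $1\le t<K/p$, every $t$--pair is isolated by some row $i\le n-6t$.
Then $\Prob(\Event_K)\to1$.
\end{prop}

The rows indexed by $S$ will pay for the choice of $S$, and the rows outside $T$ will make the remaining sum small.

\begin{proof}
Fix a $t$--pair $(S,T)$. Each row of $\widetilde A$ has expected $\ell_1$--norm at most $d+|z|\sqrt d\le2d$.
By Markov's inequality and $t/n<K/d$, condition (b) fails with probability at most
$2d(t/n)^2\le\min(pt,1/2)$.

Let $i\in S$. If $\delta_{ij}=0$ for all $j\in T$, then (a) holds because of the diagonal entry $-z\sqrt d$.
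Thus row $i$ fails to isolate the pair with probability at most $2pt+pt=3pt$.

Let $i\notin T$. Then (a) has probability at least $t\beta p(1-p)^{2t}\ge\beta e^{-4K}pt$ and is independent of (b).
Thus row $i$ isolates the pair with probability at least $\frac12\beta e^{-4K}pt$.
There are at least $n-8t\ge n/2$ such rows with $i\le n-6t$.

Put $c:=\beta e^{-4K}/4$. Let $x_i:=3pt$ for $i\le n-6t$, and $x_i:=1$ for the last $6t$ indices.
The rows are independent, so
$$\Prob\{\mbox{no row $i\le n-6t$ isolates $(S,T)$}\}\le e^{-cdt}\prod_{i\in S}x_i.$$
To sum over $S$, observe that
$$\sum_{|S|=t}\,\prod_{i\in S}x_i\le\frac1{t!}\Big(\sum_{i=1}^nx_i\Big)^t\le\frac{(3dt+6t)^t}{t!}\le\big(e(3d+6)\big)^t.$$
Given $S$, and with $\lambda:=\log(n/t)$, the number of choices of $T$ is at most
$$\binom{n}{\lfloor t/\lambda\rfloor}\le\Big(\frac{en\lambda}{t}\Big)^{t/\lambda}
=\exp\Big(\frac t\lambda(1+\lambda+\log\lambda)\Big)\le e^{2t}.$$
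Therefore $\Prob(\Event_K^c)\le\sum_{t\ge1}\big(e^3(3d+6)e^{-cd}\big)^t$, which tends to zero as $d\to\infty$.
\end{proof}

\section{Almost null subspaces cannot be localized}\label{s: spread}

For an integer $1\le u\le n$, define
$$L_u:=\log(6n/u)>1,\qquad \rho_u:=\exp(-7L_u^3),\qquad \tau_u:=\exp(-9L_u^3).$$
The following statement is deterministic.

\begin{prop}\label{p: spread}
Fix a realization of $A_n$ in $\Event_K$, and let $1\le u\le n$.
Let $V$ be a matrix with $n$ rows and at least $u/3$ columns, the columns being orthonormal.
Assume that each of the first $n-u$ rows of $BV$ has norm at most $\tau_u$.
Then at least $\max(u/6,K/p)$ rows of $V$ have norm at least $\rho_u$.
\end{prop}
\begin{proof}
Put $L:=L_u$. Let $v_1,\dots,v_n$ be the rows of $V$, and let $w_1\ge\dots\ge w_n$ be their norms in non-increasing order.
We have $w_j\le1$ and $\sum_jw_j^2\ge u/3$, while the terms with $w_j^2<u/(6n)=e^{-L}$ contribute at most $u/6$. Hence
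$$w_{t_0}\ge e^{-L/2},\qquad\mbox{where }t_0:=\lceil u/6\rceil\ge ne^{-L}.$$
We claim that
\begin{equation}\label{eq: growth}
t_0\le t<K/p\ \mbox{ and }\ w_t\ge\rho_u\qquad\Longrightarrow\qquad w_{t^++1}\ge e^{-3L}w_t.
\end{equation}
Indeed, let $S\subset T$ index the $t$ and the $t^+$ longest rows of $V$.
Some row $i\le n-6t\le n-u$ isolates $(S,T)$.
Since $\|\sum_j\widetilde a_{ij}v_j\|_2\le\sqrt d\,\tau_u$, the triangle inequality gives
$$\beta w_t\le\sqrt d\,\tau_u+(n/t)^2\,w_{t^++1}.$$
Here $d/K<n/t\le e^L$. As $d$ is large, it follows that $\sqrt d\le e^L$ and $\beta\ge2e^{-L}$.
Moreover, $\sqrt d\,\tau_u\le e^{L-2L^3}\rho_u\le e^{-L}w_t$.
Thus $e^{-L}w_t\le e^{2L}w_{t^++1}$, which is \eqref{eq: growth}.

Define $t_{k+1}:=t_k^++1$ as long as $t_k<K/p$, and let $t_\nu$ be the first term which is at least $K/p$.
Then $t_\nu\le n$, and $t_{k+1}\ge(1+1/L)\,t_k\ge e^{1/(2L)}t_k$ for $k<\nu$.
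Since $t_0\ge ne^{-L}$, we get $\nu\le2L^2$. By \eqref{eq: growth} and induction,
$$w_{t_k}\ge e^{-L/2-3Lk}\ge e^{-L/2-6L^3}\ge\rho_u\qquad\mbox{for all }k\le\nu.$$
As $t_\nu\ge\max(u/6,K/p)$, the proof is complete.
\end{proof}

\section{The small singular values}\label{s: small}

We now show that a lower bound for a corner of $B$, in which the small singular values are ignored,
passes to the determinant of the whole matrix.

\begin{theor}\label{th: small}
Let $\e\in(0,1/4)$, $\ell:=\lfloor\e n\rfloor$, and let $W=W_n>0$ be non-random. Consider the event
$$\Event_{corner}:=\big\{\Pi_r(B_{n-\ell})\ge W\mbox{ for some }r>n-3\ell/2\big\}.$$
Then
$$\Prob\big(\Event_{corner}\cap\big\{|\det B|<We^{-C\sqrt\e\,n}\big\}\big)\le C\e^{1/8}+o(1).$$
\end{theor}
\begin{proof}
Take $K:=1/\e$, and let $\Event_{good}$ be the event that $\Event_K$ occurs for both $A_n$ and $A_n^\top$.
By Proposition~\ref{p: isolating}, $\Prob(\Event_{good})\to1$.

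For $q=0,1,\dots,2\ell$, let $B^{(q)}$ be the submatrix of $B$ formed by its first $n-\lceil q/2\rceil$ rows
and first $n-\lfloor q/2\rfloor$ columns. Thus $B^{(2\ell)}=B_{n-\ell}$ and $B^{(0)}=B$.
{\it Step $q$} leads from $B^{(q)}$ to $B^{(q-1)}$. It appends an independent row if $q$ is odd, and an independent column if $q$ is even.
Let $u_q$ be the least $u\in\{0,\dots,2\ell\}$ for which
\begin{equation}\label{eq: def u}
\Pi_{n-u}(B^{(q)})\ge W\prod_{u<j\le2\ell}\tau_j,
\end{equation}
with $u_q:=\infty$ if there is no such $u$. Then $u_{q-1}\le u_q$, and on $\Event_{corner}$ we have $u_{2\ell}<3\ell/2$.
If $u_0=0$, then
$$\log|\det B|-\log W\ge-9\sum_{j=1}^{2\ell}L_j^3\ge-9n\int_0^{2\e}\log^3(6/x)\,dx\ge-C\sqrt\e\,n.$$
It is therefore enough to bound the probability of
$$\Event_{bad}:=\Event_{good}\cap\Event_{corner}\cap\{u_0\ge1\}.$$

Let $\pi_q=\pi_q(B^{(q)})$ be the probability that $u_{q-1}=u_q$, computed over the new row or column with $B^{(q)}$ held fixed.
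We claim that, for $1\le q\le2\ell$ and a suitable constant $C_0$,
\begin{equation}\label{eq: one step}
\pi_q\le\gamma:=C_0\sqrt\e\qquad\mbox{everywhere on }\Event_{good}\cap\{3q/4\le u_q<\infty\}.
\end{equation}
Fix a realization in this event. Transposing if $q$ is even, we may assume that a row is being appended to $M:=B^{(q)}$,
which has $m=n-\lfloor q/2\rfloor$ columns. Put $u:=u_q\ge1$ and $r:=n-u$. Then
$$m-r\ge u-q/2\ge u/3.$$
Inequality \eqref{eq: def u} holds for $u$ and fails for $u-1$, so $\Pi_r(M)>0$ and $s_{r+1}(M)<\tau_u$.
In particular, $M$ has at least $n-u$ rows.
Let $V$ be the matrix given by Lemma~\ref{l: append}, and let $v_1,\dots,v_m$ be its rows.
After padding $V$ with $n-m$ zero rows, the first $n-u$ rows of $BV$ are rows of $MV$, and so have norm at most $\tau_u$.
By Proposition~\ref{p: spread}, the number $N$ of vectors $v_j$ of norm at least $\rho_u$ satisfies
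$$N\ge\max\big(ne^{-L_u},\,1/(\e p)\big).$$
Now keep $M$ and $V$ fixed, and draw the new row $b$ afresh.
The vector $\sqrt d\,bV$ is a fixed vector plus $\sum_{j\le m}a_jv_j$, where the $a_j$ are independent copies of $a_{11}$.
By Lemma~\ref{l: small ball},
\begin{align*}
\Prob_b\{\|bV\|_2<\tau_u\}
&\le C\Big(\frac1{\sqrt{pN}}+\frac{\tau_u}{\rho_u}\sqrt{\frac nN}\Big)
\le C\big(\sqrt\e+e^{-2L_u^3+L_u/2}\big)\\
&\le C\big(\sqrt\e+e^{-L_u}\big)\le C_0\sqrt\e,
\end{align*}
since $e^{-L_u}=u/(6n)\le\e$.
If $\|bV\|_2\ge\tau_u$, then Lemma~\ref{l: append} gives $\Pi_{r+1}(B^{(q-1)})\ge\tau_u\Pi_r(M)$, and hence $u_{q-1}\le u-1$.
This proves \eqref{eq: one step}.

Call step $q$ a {\it stall} if $\pi_q\le\gamma$ and $u_{q-1}=u_q$.
This event is determined by $B^{(q-1)}$, and its conditional probability given $B^{(q)}$ is at most $\gamma$.
By successive conditioning, any $k$ prescribed steps are all stalls with probability at most $\gamma^k$.

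Suppose that $\Event_{bad}$ occurs, and let $q$ be the least index with $u_q<3q/4$.
It exists because $u_{2\ell}<3\ell/2$, and it is positive.
For $1\le i<q$ we have $3i/4\le u_i<\infty$. By \eqref{eq: one step}, step $i$ is either a stall or satisfies $u_{i-1}\le u_i-1$.
The second alternative occurs at most $u_{q-1}-u_0<3q/4-1$ times.
Hence more than $q/4$ of the steps $1,\dots,q-1$ are stalls.
A union bound over $q$ and over the set of stalls gives
$$\Prob(\Event_{bad})\le\sum_{q\ge1}2^q\gamma^{q/4}\le4\gamma^{1/4}$$
if $\gamma^{1/4}\le1/4$. Otherwise the bound $\Prob(\Event_{bad})\le4\gamma^{1/4}$ is trivial.
\end{proof}

\section{Proof of the circular law}\label{s: circular}

It remains to find a value of $W$ for which $\Event_{corner}$ is likely, and to put the estimates together.

\subsection{The second moment of the determinant}

For $\alpha\in(0,1]$, let
$$U_\alpha(z):=\frac12\max_{0\le x\le\alpha}\big(\alpha\log\alpha-\alpha-x\log x+x+x\log|z|^2\big).$$
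The maximum is attained at $x=\min(\alpha,|z|^2)$. Hence $U_\alpha(z)$ is continuous in $\alpha$, and $U_1(z)=U(z)$.
The expansion in the next proof is classical; compare \cite{GG,HS}.

\begin{lemma}\label{l: second moment}
If $m\le n$ and $m/n\to\alpha\in(0,1]$, then $\Exp|\det B_m|^2=\exp\big(2nU_\alpha(z)+o(n)\big)$.
\end{lemma}
\begin{proof}
Let $M:=\Exp B_m$, and expand $\det B_m$ as a polynomial in the centered entries of $B_m$.
The monomials correspond to bijections from a set $I^c$ of rows to a set $J^c$ of columns,
and their coefficients are the minors $\pm\det M_{I,J}$. Distinct monomials are orthogonal in $L^2$, so
$$\Exp|\det B_m|^2=\sum_{j=0}^m(m-j)!\,\sigma^{2(m-j)}\sum_{|I|=|J|=j}|\det M_{I,J}|^2.$$
By the Cauchy--Binet formula, the inner sum is the $j$-th elementary symmetric function of $s_1(M)^2,\dots,s_m(M)^2$.
The matrix $M$ is normal, with eigenvalues $-z$, repeated $m-1$ times, and $\zeta:=mp\theta/\sqrt d-z$. Consequently,
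$$\Exp|\det B_m|^2=\sum_{j=0}^m\frac{m!}{j!}\,\sigma^{2(m-j)}|z|^{2j}
\Big(1-\frac jm+\frac jm\cdot\frac{|\zeta|^2}{|z|^2}\Big).$$
Since $|\zeta|\le\sqrt d+|z|$, the last factor is $O(n)$, and it is at least $1/m$ for $j<m$.
By Stirling's formula and $n\sigma^2\to1$, uniformly in $j=xn$,
$$\frac1n\log\Big(\frac{m!}{j!}\,\sigma^{2(m-j)}|z|^{2j}\Big)=\alpha\log\alpha-\alpha-x\log x+x+x\log|z|^2+o(1).$$
The sum has at most $n+1$ terms, and the lemma follows.
\end{proof}

\subsection{The regularized determinant}

For $m\le n$ and $\eta\in(0,1]$, put
$$Z_\eta:=\det(\eta^2\Id+B_m^*B_m)=\prod_{j=1}^m\big(\eta^2+s_j(B_m)^2\big).$$
Let $b_1,\dots,b_m$ be the rows of $B_m$. By Hadamard's inequality and independence,
\begin{equation}\label{eq: hadamard}
\Exp Z_\eta\le\prod_{i=1}^m\Exp\big(1+\|b_i\|_2^2\big)\le R^n,\qquad\mbox{where }R:=2+(|z|+1)^2.
\end{equation}

\begin{lemma}\label{l: martingale}
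We have $\Exp|\log Z_\eta-\log\Exp Z_\eta|\le n\,\omega_n/\eta^2$.
\end{lemma}
\begin{proof}
Let $\Exp_i$ denote the conditional expectation given $b_1,\dots,b_i$.
With $H_i:=\eta^2\Id+\sum_{j\ne i}b_j^*b_j$, the formula for a rank one update reads
$$Z_\eta=(\det H_i)\,(1+b_iH_i^{-1}b_i^*).$$
Since $H_i$ does not involve $b_i$, averaging over the later rows gives
$$\Exp_iZ_\eta=D_i\,(1+b_iQ_ib_i^*),\qquad
D_i:=\Exp_{i-1}\det H_i,\qquad Q_i:=D_i^{-1}\,\Exp_{i-1}\big[(\det H_i)H_i^{-1}\big].$$
Both $D_i$ and $Q_i$ are determined by $b_1,\dots,b_{i-1}$.
Being a weighted average of the matrices $H_i^{-1}$, the matrix $Q_i$ is positive semidefinite with $\|Q_i\|\le\eta^{-2}$.
Also, $\Exp_{i-1}Z_\eta=D_i(1+\Exp_{i-1}b_iQ_ib_i^*)$.
The function $\log(1+x)$ is $1$--Lipschitz on $[0,\infty)$, so Lemma~\ref{l: quadratic} yields
$$\Exp\big|\log\Exp_iZ_\eta-\log\Exp_{i-1}Z_\eta\big|\le\Exp\big|b_iQ_ib_i^*-\Exp_{i-1}b_iQ_ib_i^*\big|\le\omega_n/\eta^2.$$
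It remains to sum over $i\le m$.
\end{proof}

\begin{prop}\label{p: corner}
Let $\e\in(0,1/4)$ and $W:=\exp\big(n(U_{1-\e}(z)-\e)\big)$.
Then the event $\Event_{corner}$ of Theorem~\ref{th: small} has probability tending to one.
\end{prop}
\begin{proof}
Take $m:=n-\ell$, and fix $\eta\in(0,\e)$, to be specified below.
Since $Z_\eta\ge|\det B_m|^2$, Lemmas~\ref{l: second moment} and~\ref{l: martingale},
together with \eqref{eq: hadamard} and Markov's inequality, show that with probability tending to one
$$Z_\eta\ge\exp\big(n(2U_{1-\e}(z)-\e)\big)=e^{\e n}W^2\qquad\mbox{and}\qquad Z_1\le(2R)^n.$$
Assume both bounds, and let $h$ be the number of indices $j\le m$ with $s_j(B_m)^2<\eta$.
Each of them contributes a factor at most $2\eta<1$ to $Z_\eta$.
Every other index contributes at most $(1+\eta)s_j(B_m)^2$, and also at most $1+s_j(B_m)^2$. Hence
$$Z_\eta\le(2\eta)^hZ_1\qquad\mbox{and}\qquad Z_\eta\le e^{\eta n}\,\Pi_{m-h}(B_m)^2.$$
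The first inequality gives $h\log\frac1{2\eta}\le n\big(\log(2R)-2U_{1-\e}(z)+\e\big)$.
Thus $h<\ell/2$, provided that $\eta$ was chosen small enough in terms of $z$ and $\e$.
The second gives $\Pi_{m-h}(B_m)\ge W$. Since $m-h>n-3\ell/2$, the event $\Event_{corner}$ occurs.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{th: det}]
Put $F_n(z):=\frac1n\log|\det B|$.
By Lemma~\ref{l: second moment} with $m=n$ and Markov's inequality,
$\Prob\{F_n(z)>U(z)+\kappa\}\to0$ for every $\kappa>0$.
By Theorem~\ref{th: small} and Proposition~\ref{p: corner}, for every $\e\in(0,1/4)$,
$$\limsup_{n\to\infty}\Prob\big\{F_n(z)<U_{1-\e}(z)-\e-C\sqrt\e\big\}\le C\e^{1/8}.$$
Letting $\e\to0$ gives the matching lower bound.
\end{proof}

The last argument is the one behind the replacement principle of Tao and Vu \cite{TV10}.

\begin{proof}[Proof of Theorem~\ref{th: main}]
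Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A_n/\sqrt d$, and let $\mu_n$ be its spectral measure,
so that $F_n(z)=\frac1n\sum_j\log|z-\lambda_j|$. We write $dz$ for the planar Lebesgue measure.
For any disc $D$ there is a constant $C_D$ such that $\int_D\log^2|z-\lambda|\,dz\le C_D(1+|\lambda|^2)$ for all $\lambda\in\C$.
By the Cauchy--Schwarz inequality and Schur's inequality $\sum_j|\lambda_j|^2\le\|A_n\|_{HS}^2/d$,
$$\Exp\int_DF_n(z)^2\,dz\le C_D\Big(1+\frac{\Exp\|A_n\|_{HS}^2}{dn}\Big)=2C_D.$$
By Theorem~\ref{th: det} and bounded convergence, $F_n\to U$ in measure with respect to $\Prob\otimes dz$ on $D$.
The $L^2$ bound upgrades this to $\Exp\int_D|F_n-U|\,dz\to0$.
Hence, for any smooth compactly supported function $f$,
$$\int f\,d\mu_n=\frac1{2\pi}\int F_n\,\Delta f\,dz\longrightarrow\frac1{2\pi}\int U\,\Delta f\,dz=\frac1\pi\int_{|z|\le1}f\,dz$$
in probability. Here we used that $\Delta U=2\cdot\indicator_{\{|z|<1\}}$ in the sense of distributions.
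Since the limit is a probability measure, the convergence extends to all bounded continuous $f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bai} Z.~D. Bai, Circular law, Ann. Probab. 25 (1997), 494--529.

\bibitem{BH} Z.~Bai and J.~Hu, A revisit of the circular law, arXiv:2408.13490.

\bibitem{BR} A.~Basak and M.~Rudelson, The circular law for sparse non-Hermitian matrices, Ann. Probab. 47 (2019), 2359--2416.

\bibitem{BC} C.~Bordenave and D.~Chafa\"{\i}, Around the circular law, Probab. Surv. 9 (2012), 1--89.

\bibitem{CTV} K.~Costello, T.~Tao and V.~Vu, Random symmetric matrices are almost surely nonsingular, Duke Math. J. 135 (2006), 395--413.

\bibitem{Esseen} C.~G. Esseen, On the Kolmogorov--Rogozin inequality for the concentration function, Z. Wahrscheinlichkeitstheorie Verw. Gebiete 5 (1966), 210--216.

\bibitem{FRZ} S.~Friedland, B.~Rider and O.~Zeitouni, Concentration of permanent estimators for certain large matrices, Ann. Appl. Probab. 14 (2004), 1559--1576.

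\bibitem{Girko} V.~L. Girko, Circular law, Theory Probab. Appl. 29 (1985), 694--706.

\bibitem{GG} C.~D. Godsil and I.~Gutman, On the matching polynomial of a graph, in: Algebraic Methods in Graph Theory, North-Holland, 1981, 241--249.

\bibitem{GT} F.~G\"otze and A.~Tikhomirov, The circular law for random matrices, Ann. Probab. 38 (2010), 1444--1491.

\bibitem{HS} Y.~Han and Z.~Song, A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices, arXiv:2611.25547.

\bibitem{RT} M.~Rudelson and K.~Tikhomirov, The sparse circular law under minimal assumptions, Geom. Funct. Anal. 29 (2019), 561--637; arXiv:1807.08085.

\bibitem{SSS} A.~Sah, J.~Sahasrabudhe and M.~Sawhney, The sparse circular law, revisited, arXiv:2310.17600.

\bibitem{SSS2} A.~Sah, J.~Sahasrabudhe and M.~Sawhney, The limiting spectral law for sparse iid matrices, arXiv:2310.17635.

\bibitem{TV08} T.~Tao and V.~Vu, Random matrices: the circular law, Commun. Contemp. Math. 10 (2008), 261--307.

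\bibitem{TV10} T.~Tao and V.~Vu, Random matrices: universality of ESDs and the circular law (with an appendix by M.~Krishnapur), Ann. Probab. 38 (2010), 2023--2065.

\bibitem{Wood} P.~M. Wood, Universality and the circular law for sparse random matrices, Ann. Appl. Probab. 22 (2012), 1266--1300.

\end{thebibliography}

\end{document}
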